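\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\K}{\mathbb K}
\renewcommand{\P}{\mathbb P}\newcommand{\HP}{\mathbb H}
\newcommand{\cA}{\mathcal A}\newcommand{\DD}{\mathcal D}\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}\newcommand{\PP}{\mathcal P}\newcommand{\XX}{\mathcal X}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\tr}{tr}

\newtheorem{thmint}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
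\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Stability conditions on local del Pezzo surfaces]{The space of stability conditions on local del Pezzo surfaces of Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stability conditions on the canonical bundle of a del Pezzo surface of Picard rank one over any field of characteristic zero. In every degree we determine the geometric chamber and its walls, and show that its translates cover a connected component. In degree at least two we prove that this component is a contractible Stein manifold. The same holds for anticanonically polarized stability conditions over an algebraically closed field, unless the surface is the blow-up of the plane at one or two points. In degrees two to six the group generated by the wall-crossings and the canonical bundle is free. In degrees two and three it does not act faithfully on central charges.
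\end{abstract}

\maketitle

\section{Introduction}

Bayer and Macr\`i \cite{BM} described a connected component of the space of stability conditions on the local $\P^2$ and proved that it is simply-connected. This paper extends their description to del Pezzo surfaces of lower degree, and strengthens simple connectedness to contractibility.

\subsection{Motivation}
The extension to other del Pezzo surfaces is proposed in the introduction of \cite{BM}. The closest relatives of the plane are the del Pezzo surfaces of Picard rank one. Over non-closed fields they occur in every degree except seven, and they include all minimal cubic surfaces. Their numerical Grothendieck groups have rank three.

It is convenient to work first over an algebraically closed field $\K$ of characteristic zero. \emph{Throughout, $S$ is a del Pezzo surface over $\K$ other than the blow-up of $\P^2$ at one or two points.} Over $\C$ these are the K\"ahler--Einstein del Pezzo surfaces. Put $H=-K_S$ and $n=H^2$. Let $\pi\colon X\to S$ be the canonical bundle, and let $\DD_0\subset\Db(X)$ consist of the complexes supported on the zero-section. For $E\in\DD_0$ set
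\[
v(E)=(r,d,c)=(\ch_0,\,H\cdot\ch_1,\,\ch_2)(\pi_*E),
\]
and let $\Lambda\cong\Z^3$ be the image of $v$. We write $\Stab(\DD_0)$ for the space of stability conditions with the support property with respect to $v$. For $S=\P^2$ the map $v$ is injective on $K(\DD_0)$, and we are in the setting of \cite{BM}.

\subsection{Geometric stability conditions}
Let $U\subset\Stab(\DD_0)$ be the locus where the skyscraper sheaves are stable with a common phase. We describe $U$ explicitly in Theorems \ref{thm:DP} and \ref{thm:geom}. It is connected, and we call its component $\Stab^\dag(\DD_0)$.

The walls of $U$ are indexed by \emph{blocks}. These are sums $C$ of mutually orthogonal exceptional bundles, with $c_1(C)$ proportional to $H$ (Definition \ref{def:block}). Let $T_C$ be the product of the spherical twists at the summands of $C$, and let $L$ be the tensor product with $\pi^*\OO_S(H)$. Let $\Gamma$ be the group generated by $L$ and all $T_C$.

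\begin{thmint}\label{thmi:cover}
The $\Gamma$-translates of $\overline U$ cover $\Stab^\dag(\DD_0)$. The chamber $U$ has exactly two walls for each block $C$, and they separate it from $T_C^{\pm1}(U)$. For $n\le4$ the only blocks are the line bundles $\OO_S(jH)$, and no two walls meet.
\end{thmint}

For $n\ge5$ the boundary is fractal, as it is for the plane. For $n\le4$ the Dr\'ezet--Le Potier curve is replaced by a convex polygon, and the component contains no stability condition whose central charge has image in a line.

\subsection{Topology of $\Stab^\dag(\DD_0)$}
Our main result is the following.

\begin{thmint}\label{thmi:contr}
If $n\ge2$, then $\Stab^\dag(\DD_0)$ is a contractible Stein manifold. If $n=1$, it is a Stein manifold with the homotopy type of a graph.
\end{thmint}

We show that the component is homotopy equivalent to a graph of chambers, and then that this graph has no cycles. For $n\ge4$ the action of $\Gamma$ on $\Lambda$ suffices for the second step. For $n=2,3$ it does not, because $T_{\OO_S}L$ acts on $\Lambda$ with order $4$, respectively $3$. In degree two we use traces of the Geiser involution instead. In degree three we pass by Koszul duality to a non-reduced surface, and deform it to a K3 surface of Picard rank one.

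\subsection{Autoequivalences}
Let $\Aut^\dag(\DD_0)$ be the group of autoequivalences that preserve $\ker v$ and $\Stab^\dag(\DD_0)$. Let $\hat X$ be the formal completion of $X$ along $S$, and let $F_m$ be the free group of rank $m$.

\begin{thmint}\label{thmi:aut}
For $2\le n\le6$ we have $\Aut^\dag(\DD_0)\cong\Z\times\Gamma\times\Aut(\hat X)$. Here $\Gamma\cong F_2$ if $n\le4$, and $\Gamma\cong F_3$ if $n=5,6$.
\end{thmint}

\subsection{Surfaces of Picard rank one}
For these surfaces, $v$ records the whole numerical class.

\begin{thmint}\label{thmi:field}
Let $S_0$ be a del Pezzo surface of Picard rank one over a field $k$ of characteristic zero. Consider the space of all numerical stability conditions with the support property on the category of complexes supported on the zero-section of its canonical bundle. Base change to $S=S_0\times_k\bar k$ identifies a connected component of this space with $\Stab^\dag(\DD_0)$. In particular, this component is contractible if $K_{S_0}^2\ge2$.
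\end{thmint}

\subsection{Relation to existing work}
For the plane, the covering statement, simple connectedness and the group $\Aut^\dag(\DD_0)$ are due to Bayer and Macr\`i \cite{BM}, who built on \cite{BrK3,BrCY}. We follow their strategy of studying the boundary of the geometric chamber. Contractibility of the corresponding component for the surface $\P^2$ itself is due to Li \cite{Li}. Invariant stability conditions on local Calabi--Yau threefolds are studied in \cite{Xi,BDG}, and those coming from noncommutative crepant resolutions in \cite{HH}.

Theorem \ref{thm:DP} is modelled on the theorem of Dr\'ezet and Le Potier \cite{DL}; for the quadric see \cite{Ru}. For $n\ge5$ it rests on the three-block collections of Karpov and Nogin \cite{KN}. Our use of lines in the plane of kernels follows Li and Zhao \cite{LZ}. In degree three we apply the theorem of Bayer and Bridgeland \cite{BB}. Nordskova and Van den Bergh have used the same theorem to study Fano threefolds through their anticanonical K3 surfaces.

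\subsection{Open questions}
We do not prove simple connectedness in degree one. It would follow from Proposition \ref{prop:free} for $n=1$. We also do not decide whether the space in Theorem \ref{thmi:field} is connected; stability spaces can be disconnected in general \cite{No}. Finally, if $S\ne\P^2$, then $\Stab^\dag(\DD_0)$ is a proper slice of the stability space attached to the whole of $K(\DD_0)$. The contractibility of that larger space is not proved here. For the analogous problem on K3 surfaces see \cite{FLL}.

\subsection{Plan of the paper}
Section \ref{sec:geom} describes $U$, using a classification of Chern classes that is proved in Section \ref{sec:bounds}. Section \ref{sec:alg} treats algebraic stability conditions. Theorem \ref{thmi:cover} is proved in Section \ref{sec:boundary}, and the topological part of Theorem \ref{thmi:contr} in Section \ref{sec:contr}. Sections \ref{sec:aut} and \ref{sec:field} prove Theorems \ref{thmi:aut} and \ref{thmi:field}. The appendix shows that every component of every stability space is Stein.

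\subsection{Notation}
Objects of $\Db(S)$ are identified with their push-forwards to $\DD_0$, and $\OO=\OO_S$. A subscript $S$ indicates morphisms on the surface. For $E,F\in\Db(S)$ we have
\begin{equation}\label{eq:hom}
\Hom^i(E,F)=\Hom_S^i(E,F)\oplus\Hom_S^{3-i}(F,E)^*.
\end{equation}
The Euler form of $\DD_0$ is therefore $\chi(E,F)=r(E)d(F)-d(E)r(F)$. The class of a skyscraper sheaf $k(x)$ is $v_0=(0,0,1)$.

If $r(E)\neq0$, we put $p(E)=(\mu_E,\gamma_E)=(d/r,c/r)$. We use the functions
\[
\Delta(\mu,\gamma)=\frac{\mu^2}{2n}-\gamma,\qquad f(x)=\frac{x(n-x)}n,
\]
and write $\Delta_E=\Delta(p(E))$. The words ``above'' and ``below'' refer to $\gamma$, and ``left'' and ``right'' refer to $\mu$. Let $\xi(E)$ be the component of $c_1(E)$ orthogonal to $H$. Riemann--Roch reads
\begin{equation}\label{eq:RR}
\chi_S(E,F)=r(E)r(F)\Bigl(1-\tfrac12f(\mu_E-\mu_F)-\Delta_E-\Delta_F\Bigr)-\xi(E)\cdot\xi(F).
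\end{equation}

We use the following facts from \cite{KO,Go}. An exceptional object on $S$ is a shift of a sheaf. An exceptional sheaf of positive rank is locally free and slope-stable with respect to $H$. An exceptional pair of sheaves has at most one non-zero $\Ext$ group, and that group is not $\Ext^2$.

\section{Geometric stability conditions}\label{sec:geom}

\begin{Def}\label{def:block}
A \emph{block} is a bundle $C=C_1\oplus\dots\oplus C_m$ on $S$ with $\xi(C)=0$, whose summands are exceptional, have the same class in $\Lambda$, and satisfy $\Hom_S^*(C_i,C_j)=0$ for $i\ne j$. Its \emph{weight} is $u_C=1/(m\,r(C_1)^2)$.
\end{Def}

Since $\chi_S(C,C)=m$, equation \eqref{eq:RR} gives $\Delta_C=(1-u_C)/2$. The \emph{spike} of $C$ is the vertical segment formed by the points
\[
p_C(t)=(\mu_C,\gamma_C-tu_C),\qquad 0\le t\le1 .
\]
By \eqref{eq:hom}, the $C_i$ are mutually orthogonal spherical objects of $\DD_0$. The product $T_C$ of their twists acts on $\Lambda$ by
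\begin{equation}\label{eq:twist}
T_C(r,d,c)=(r,d,c)-\frac{d-\mu_Cr}{u_C}\,(1,\mu_C,\gamma_C).
\end{equation}

Let $\Omega\subset\R^2$ be the complement of the closure of
\[
\{(\mu_F,\gamma): F\text{ a slope-stable torsion-free sheaf on }S,\ \gamma\le\gamma_F\}.
\]
Define a $\frac12$-Lipschitz function by
\[
\delta(\mu)=\tfrac12+\tfrac12\sup_{C\text{ a block}}\bigl(u_C-f(\dist(\mu-\mu_C,n\Z))\bigr).
\]

\begin{Thm}\label{thm:DP}
The complement of $\Omega$ is the union of $\{\Delta\ge\delta(\mu)\}$ and the spikes. We have $\frac12\le\delta\le1$ and $\delta(\mu_C)=(1+u_C)/2$. Distinct blocks have distinct slopes.

If $n\le4$, the blocks are the bundles $\OO(jH)$, and $\Delta=\delta(\mu)$ is a convex polygon in the $(\mu,\gamma)$-plane. It is given by $\gamma=-1+|\mu|/2$ for $|\mu|\le n$.
\end{Thm}

The proof occupies Section \ref{sec:bounds}. For $\beta\in\R$, let $\Coh^\beta\subset\DD_0$ be the usual tilt of the standard heart at slope $\beta$. It is generated by the sheaves of dimension at most one, the slope-semistable sheaves of slope greater than $\beta$, and the objects $F[1]$ with $F$ slope-semistable of slope at most $\beta$. For $a$ in the upper half-plane $\HP$ and $p=(\beta,\gamma)\in\R^2$, put
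\[
Z_{a,p}=-(c-\gamma r)+a(d-\beta r).
\]
Its kernel is spanned by $(1,\beta,\gamma)$.

\begin{Thm}\label{thm:geom}
For $(a,p)\in\HP\times\Omega$, the pair $\sigma_{a,p}=(Z_{a,p},\Coh^\beta)$ is a stability condition in $U$. The set $U$ is open, and $(a,p)\mapsto\sigma_{a,p}$ induces a homeomorphism $\HP\times\Omega\cong U/\C$. Every $\sigma_{a,p}$-stable object of phase one is a skyscraper sheaf or has negative rank.
\end{Thm}

\begin{proof}
For the plane this is proved in \cite[Sections 3 and 4]{BM}. That proof uses the particular surface in two places.

First, it uses that a slope-stable purely two-dimensional sheaf $F\in\DD_0$ is an $\OO_S$-module. This holds here too: multiplication by the equation of $S$ is a map $F(H)\to F$, and it vanishes by comparison of slopes.

Second, it uses the Dr\'ezet--Le Potier theorem to locate the central charges of slope-stable sheaves. The definition of $\Omega$ serves the same purpose. Indeed, a point of $U$ in which $k(x)$ has phase one and central charge $-1$ has central charge $Z_{a,p}$ with $a\in\HP$, and heart $\Coh^\beta$. Hence $\gamma>\gamma_F$ for every stable $F$ of slope $\beta$. As $U$ is open, $p\in\Omega$.

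Conversely, for $p\in\Omega$ the function $Z_{a,p}$ is a stability function on $\Coh^\beta$. Moreover
\[
\inf_{q\notin\Omega}|Z_{a,p}(1,q)|
\]
is positive and continuous on $\HP\times\Omega$, and it bounds $|Z_{a,p}(F)/r(F)+t|$ from below for all slope-stable $F$ and all $t\ge0$. It thus has the properties of the function $S_{\min}$ in \cite[Lemma 4.4]{BM}. These are all that \cite[Lemmas 4.3 and 4.5, Corollary 4.6]{BM} require.
\end{proof}

The set $\Omega$ is invariant under upward translation and contains $\{\Delta<0\}$. Hence $U$ is contractible. We call the sets $gU$, for $g\in\Gamma$, the \emph{chambers}. If $gU$ meets $U$, then $g$ permutes the skyscraper sheaves up to a common shift. Thus two chambers are equal or disjoint.

\begin{Lem}\label{lem:stabilizer}
If $g\in\Gamma$ preserves $U$, then it preserves $r$, and it acts on the $(\mu,\gamma)$-plane by $(\mu,\gamma)\mapsto(\mu+s,\gamma+s\mu/n+w)$ for some $s,w\in\R$.
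\end{Lem}

\begin{proof}
The element $g$ fixes $v_0$ and acts on $(r,d)$ with determinant one. It preserves the half-plane of linear forms $\Im Z_{a,p}$, so it preserves $r$ and acts on slopes by a translation. It therefore acts by $(\mu,\gamma)\mapsto(\mu+s,\gamma+s'\mu+w)$. It preserves $\Omega$, which lies between $\{\Delta<0\}$ and $\{\Delta<1\}$. This forces $s'=s/n$.
\end{proof}

\section{Bounds on stable Chern classes}\label{sec:bounds}

\begin{Lem}\label{lem:bound}
Let $C$ be a block, and let $F$ be a slope-stable sheaf on $S$ that is not a summand of $C$. Suppose that $x=|\mu_F-\mu_C|<n$. Then $\chi_S(C,F)\le0$ if $\mu_F\le\mu_C$, and $\chi_S(F,C)\le0$ if $\mu_F>\mu_C$. In both cases
\[
2\Delta_F\ge1+u_C-f(x).
\]
In particular, distinct blocks $A,C$ with $|\mu_A-\mu_C|<n$ satisfy
\begin{equation}\label{eq:sep}
f(|\mu_A-\mu_C|)\ge u_A+u_C .
\end{equation}
\end{Lem}

\begin{proof}
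The relevant $\Hom$ and $\Ext^2$ vanish by stability and Serre duality. When the slopes are equal, we use that the $C_i$ are locally free. Now apply \eqref{eq:RR}. For \eqref{eq:sep}, take for $F$ a summand of one block that does not occur in the other.
\end{proof}

The bound is attained on the interval
\[
I_C=\{\mu: |\mu-\mu_C|\le n/2,\ f(|\mu-\mu_C|)\le u_C\}.
\]

\begin{Lem}\label{lem:exist}
For every rational $\mu\in I_C\setminus\{\mu_C\}$ there is a slope-semistable bundle $F$ on $S$ of slope $\mu$ with $2\Delta_F=1+u_C-f(|\mu-\mu_C|)$.
\end{Lem}

\begin{proof}
Since $C^\vee$ is a block, we may dualize and assume $\mu=\mu_C-x$ with $x>0$. We need a semistable bundle of this slope with $\chi_S(C,F)=0$.

Let $D\in|H|$ be a smooth curve; it has genus one. By the restriction sequence and Serre duality, the $C_i|_D$ are simple and mutually orthogonal. Choose a stable bundle $M$ on $D$ of slope $\mu_C+u_Cn/x$, and set
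\[
V=\bigoplus_i\Hom_S(C_i,M)\otimes C_i .
\]
The rank of $V$ is $n/x$ times the rank of $M$. The cone of $V|_D\to M$ is the image of $M$ under a product of spherical twists on $D$. It is therefore simple, and hence a shift of a sheaf. Its rank is negative, so $V\to M$ is surjective.

The kernel $F$ is a bundle of slope $\mu$, with $\xi(F)=0$ and $\Hom_S^*(C,F)=0$. Since $V(-H)\subset F\subset V$, its Harder--Narasimhan slopes lie in $[\mu_C-n,\mu_C]$. The value $\mu_C$ does not occur. Otherwise the saturation in $V$ of the corresponding subsheaf would be a direct summand of $V$ with zero-dimensional, hence zero, image in $M$. This contradicts $\Hom_S(C,F)=0$.

Consider all bundles with the Chern character of $F$, with $\Hom_S^*(C,-)=0$, and with Harder--Narasimhan slopes in $[\mu_C-n,\mu_C)$. These conditions are open in families. Replace $F$ by such a bundle with minimal Harder--Narasimhan polygon. Suppose that it is unstable, with maximal destabilizing subsheaf $F'$ and quotient $F''$. Write their slopes as $\mu_C-x'$ and $\mu_C-x''$, so that $0<x'<x<x''\le n$.

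The groups $\Hom_S(C,F')$, $\Hom_S(C,F'')$ and $\Ext_S^2(C,F')$ vanish by slopes. The group $\Ext^2_S(C,F'')$ is a quotient of $\Ext^2_S(C,F)=0$. Thus $\chi_S(C,F')$ and $\chi_S(C,F'')$ are non-positive, and their sum is zero. Both vanish, which determines $\Delta_{F'}$ and $\Delta_{F''}$. As $\xi(F'')=-\xi(F')$, equation \eqref{eq:RR} and the Hodge index theorem give
\[
\frac{\chi_S(F',F'')}{r(F')r(F'')}\le\frac{f(x')+f(x'')-f(x''-x')}2-u_C=\frac{x'(n-x'')}n-u_C .
\]
The right-hand side is less than $f(x)-u_C\le0$. Hence $\Ext^1_S(F',F'')\ne0$.

All Harder--Narasimhan slopes of $F$ differ by less than $n$, so all groups $\Ext^2_S$ among $F'$ and $F''$ vanish. Hence $F$ is unobstructed, and $\Ext_S^1(F,F)\to\Ext_S^1(F',F'')$ is surjective. In the smooth versal family of $F$, the tangent space to the Harder--Narasimhan stratum lies in the kernel of this map. A general deformation of $F$ therefore has a smaller polygon, a contradiction.
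\end{proof}

A \emph{pair} consists of blocks $(A,C)$ with $\Hom_S^*(C,A)=0$. By \eqref{eq:RR}, the difference $x=\mu_C-\mu_A$ then satisfies
\begin{equation}\label{eq:pair}
f(x)=u_A+u_C,\qquad\text{and hence}\qquad u_A+u_C<x<n .
\end{equation}
In particular $\chi_S(A_i,C_j)=r(A_i)r(C_j)x>0$, so $\Hom^*_S(A,C)$ lies in degree zero. A \emph{triple} is a full exceptional collection consisting of three blocks. A \emph{helix} is a sequence of blocks $(E_j)_{j\in\Z}$ with $E_{j+3}=E_j(H)$ in which any three consecutive terms form a triple. By Serre duality, every triple extends to a helix.

For a pair $(A,C)$, let $\mathsf R_CA$ be the sum of the cones of the coevaluation maps
\[
A_i\to\bigoplus_j\Hom_S(A_i,C_j)^*\otimes C_j .
\]
Define $\mathsf L_AC$ dually, using the fibres of the evaluation maps. The summands have ranks $r(A_i)(x/u_C-1)$ and $r(C_j)(x/u_A-1)$, which are positive. They are therefore vector bundles, and $\mathsf R_CA$ and $\mathsf L_AC$ are again blocks. So mutations take triples to triples.

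Now let $n\ge5$. Karpov and Nogin \cite{KN} give the following initial triples $(A_0,B_0,C_0)$, in the usual notation for blow-ups of the plane:
\[
\begin{array}{c|l|l}
n&(A_0,B_0,C_0)&\text{slopes}\\ \hline
9&\OO,\ \OO(1),\ \OO(2)&0,3,6\\
8&\OO,\ \OO(1,0)\oplus\OO(0,1),\ \OO(1,1)&0,2,4\\
6&\OO,\ \OO(h)\oplus\OO(H-h),\ \bigoplus_{i<j}\OO(2h-e_i-e_j)&0,3,4\\
5&\OO,\ \mathcal V,\ \OO(h)\oplus\bigoplus_{i<j<l}\OO(2h-e_i-e_j-e_l)&0,\frac52,3
\end{array}
\]
Here $\mathcal V$ is exceptional of rank two, with $c_1(\mathcal V)=H$.

Draw a helix as a triangle inscribed in the circle $\R/n\Z$, with its slopes as vertices. Start with the initial helix. Whenever $A,C$ are adjacent vertices and consecutive terms of a triple $(A,C,B')$ already drawn, add the helix of $(A,\mathsf L_CB',C)$. By \eqref{eq:pair}, the new vertex lies in the arc from $A$ to $C$. Doing this at all arcs, and iterating, we obtain an increasing sequence of triangulated polygons. We call their union \emph{the triangulation}. All arcs between adjacent vertices have length at most $n/2$.

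\begin{Lem}\label{lem:dense}
For $n\ge5$, the intervals $I_C$ of the blocks in the triangulation have dense union in $\R$, and there are no other blocks.
\end{Lem}

\begin{proof}
Suppose that $\mu$ is not the slope of one of these blocks. Then it lies in nested arcs with endpoints $A_j,C_j$ and lengths $x_j\le n/2$, where $f(x_j)=u_{A_j}+u_{C_j}$. A bounded interval contains the slopes of only finitely many blocks of weight at least any given $\epsilon>0$, since such blocks have bounded rank.

If one endpoint is eventually a fixed block $C$, then $f(x_j)\to u_C$, and so $\mu\in I_C$. Otherwise both weights tend to zero, and $x_j\to0$. This proves density.

As $f$ is $1$-Lipschitz on $[0,n]$, inequality \eqref{eq:sep} gives $\dist(\mu_A,I_C)\ge u_A$ for distinct blocks $A$ and $C$. By density there is no further block $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DP}]
Slopes distinguish blocks by \eqref{eq:sep}. If $n\le4$, then $f\le1$. Hence \eqref{eq:sep} excludes all blocks other than the $\OO(jH)$, and the intervals of these blocks cover $\R$. In every degree, then, the $I_C$ have dense union.

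By Lemma \ref{lem:bound}, a stable sheaf $F$ that is not a summand of a block satisfies $\Delta_F\ge\delta(\mu_F)$. By \eqref{eq:sep}, no block has slope in $I_C\setminus\{\mu_C\}$. Pass to a stable factor with smallest $\Delta$ in Lemma \ref{lem:exist}. It follows that $2\delta(\mu)=1+u_C-f(|\mu-\mu_C|)$ on $I_C$, and that the bound $\Delta_F=\delta(\mu_F)$ is attained for a dense set of slopes. All assertions now follow from the continuity of $\delta$.
\end{proof}

\section{Algebraic stability conditions}\label{sec:alg}

From now on we work in $\Stab(\DD_0)/\C$, and normalize by $Z(v_0)=-1$. A point is called \emph{real} if $\Im Z=0$. In this section $n\ge5$.

Let $(A,B,C)$ be a triple. By \eqref{eq:hom}, morphisms between distinct summands of $A[2]\oplus B[1]\oplus C$ lie in degrees one and two. These summands generate $\DD_0$, so they are the simple objects of a heart of finite length $\cA=\cA(A,B,C)$. They also generate a heart $\cA_S\subset\Db(S)$, and $\pi_*\colon\cA\to\cA_S$ is exact.

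The collection dual to $A[2],B[1],C$ consists of the vector bundles $A(H)$, $\mathsf R_CB$ and $C$. Hence $k(x)$ lies in $\cA_S$, and $v_0$ is a positive combination of the basis $v(A),-v(B),v(C)$ of $\Lambda_\R$.

\begin{Lem}\label{lem:sub}
Let $M$ be a proper non-zero subobject of $k(x)$ in $\cA$. Then $d(M)-\beta r(M)>0$ for $\mu_A<\beta<\mu_C$.
\end{Lem}

\begin{proof}
We may work in $\cA_S$. Put $Q=k(x)/M$. We first show that $\chi(C_1,M)\ge0$.

The object $C_1$ is simple and $\Hom_S^{>0}(C_1,\cA_S)=0$, so any non-zero map $M\to C_1$ splits. Removing such summands does not change $\chi(C_1,M)$. We may thus assume $\Hom_S(M,C_1)=0$. Checking on simple objects shows that $\Hom_S^{>2}(\cA_S,C_1)=0$. By Serre duality,
\[
\chi(C_1,M)\ge\dim\Hom_S(C_1,M)-\dim\Hom_S(C_1(H),M).
\]
We also have $\Hom_S^{-1}(C_1(H),Q)=\Hom_S^3(Q,C_1)^*=0$. So $\Hom_S(C_1(H),M)$ embeds into $\Hom_S(C_1(H),k(x))$. A section of $\OO(H)$ that does not vanish at $x$ therefore embeds it into $\Hom_S(C_1,M)$. This proves $d(M)-\mu_Cr(M)\ge0$.

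The functor $\mathbf R\mathcal Hom_S(-,\OO)[2]$ fixes $k(x)$, and takes $\cA_S$ to the heart of $(C^\vee,B^\vee,A^\vee)$. The same inequality for the dual of $Q$ gives $d(M)-\mu_Ar(M)\ge0$.

If both are equalities, then $v(M)=\chi_S(\OO,M)v_0$ is an integer multiple of $v_0$. This is impossible, as we see by applying a linear form that is positive on the simple objects.
\end{proof}

The normalized central charges with $\Re Z<0$ on all simple objects define an open set of stability conditions with $\PP((\frac12,\frac32))=\cA$. It has the form $\nabla\times\R^2$. Here $\nabla=\nabla(A,B,C)$ is an open triangle of real points, and the second factor records $\Im Z$. The triangle is closed in $\Stab(\DD_0)/\C$, since a semistable object cannot have central charge zero. By Lemma \ref{lem:sub}, the chamber $U$ contains the sector
\begin{equation}\label{eq:sector}
\Im Z=s(d-\beta r),\qquad s>0,\quad\mu_A<\beta<\mu_C .
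\end{equation}

\begin{Prop}\label{prop:three}
Let $(E_j)$ be a helix, and let $\nabla$ be the triangle of the triple $(E_0,\mathsf L_{E_1}E_2,E_1)$. A small loop around $\nabla$ passes through the chambers
\[
U,\qquad T_{E_1}U,\qquad T_{E_1}T_{E_2}U,\qquad T_{E_1}T_{E_2}T_{E_3}U=U .
\]
Moreover $T_{E_1}T_{E_2}T_{E_3}L$ acts trivially on $\Lambda$ and sends $E_1$ to $E_1$.
\end{Prop}

\begin{proof}
For a triple $(A,B,C)$, equation \eqref{eq:hom} shows that $T_C^{-1}$ sends $C$, $A[2]$, $B[1]$ to $C[2]$, $\mathsf R_CA[1]$, $\mathsf R_CB$. Let $\cA_j$ be the heart of $(E_{j-1},\mathsf L_{E_j}E_{j+1},E_j)$. A triple is determined by its outer terms, so $T_{E_j}^{-1}\cA_j=\cA_{j+1}$. The three groups of simple objects are permuted cyclically.

As $\cA_4=L\cA_1$, the functor $T_{E_1}T_{E_2}T_{E_3}L$ preserves each of the three groups for $\cA_1$. It therefore fixes $\Lambda$, and it fixes $\nabla\times\R^2$ pointwise.

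The sector \eqref{eq:sector} for $\cA_j$ ends at the ray $\beta=\mu_{E_j}$, and the sector for $\cA_{j+1}$ begins there. The map $T_{E_j}$ fixes this ray and preserves orientation. Thus the three translated sectors are consecutive and close up. Each has angle less than $\pi$, so together they go around once.
\end{proof}

\section{Boundary of the geometric chamber}\label{sec:boundary}

We use the standard local description of wall-crossing; see \cite[Section 9]{BrK3} and \cite[Proposition 3.3]{BM}. Let $\sigma_0=(Z_0,\PP_0)$. For objects of $\PP_0(1)$ of bounded mass, only finitely many classes of subobjects occur. Harder--Narasimhan filtrations and stability of these objects near $\sigma_0$ are computed inside $\PP_0(1)$. In particular, near $\sigma_0\in\overline U$ the chamber $U$ is defined by finitely many inequalities
\begin{equation}\label{eq:local}
\Im Z(M)>0,\qquad 0\ne M\subsetneq k(x)\text{ in }\PP_0(1).
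\end{equation}
It also follows that the chambers form a locally finite family.

\begin{Thm}\label{thm:boundary}
\emph{(a)} Let $C$ be a block, $a\in\HP$ and $0<t<1$. Then $\sigma_{a,p}$ has a limit as $p$ tends to $p_C(t)$ from the left. These limits form a hypersurface $W_C\cong\HP\times(0,1)$, whose two sides are $U$ and $T_CU$. The functor $T_C^{-1}$ sends the limit with parameters $(a,t)$ to the limit from the right with parameters $(a+t,t)$.

\emph{(b)} The non-real points of $\partial U$ are those of the walls $W_C$ and $T_C^{-1}W_C$.

\emph{(c)} If $n\le4$, then $\overline U$ has no real points. If $n\ge5$, every real point of $\overline U$ lies in a $\Gamma$-translate of the triangle $\nabla$ of a triple in the triangulation.
\end{Thm}

\begin{Cor}\label{cor:cover}
Theorem \ref{thmi:cover} holds.
\end{Cor}

\begin{proof}
The union of the sets $g\overline U$ is open by Theorem \ref{thm:boundary} and Proposition \ref{prop:three}. It is closed by local finiteness. It is connected because $LU=U$ and $T_CU$ is adjacent to $U$. The list of blocks for $n\le4$ is part of Theorem \ref{thm:DP}.
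\end{proof}

For $n\le4$ there are no triples with which to construct the walls. We instead bound the classes of stable objects near a spike. Stability with respect to $\sigma_{a,p}$ does not depend on $a$, so we speak of stability \emph{at $p$}. For objects of positive rank in $\Coh^\beta$, the phase increases with the slope of the line from $p$ to $p(E)$. The next lemma is a version of an observation in \cite{LZ}.

\begin{Lem}\label{lem:line}
If $E$ has non-zero rank and is semistable at $p$, then the segment $[p,p(E)]$ is not contained in $\Omega$.
\end{Lem}

\begin{proof}
Suppose that it is. Along $[p,p(E))$, the plane spanned by $v(E)$ and the kernel of the central charge is constant. After acting by a path in $\widetilde{\mathrm{GL}}{}^+_2(\R)$, we may assume that $\Im Z$ is constant along this path and that $E$ initially has phase one. By \cite[Lemma 5.3]{BM}, the category $\PP(1)$ is then constant. So $E$ is semistable at $p(E)$, where its central charge vanishes. This is absurd.
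\end{proof}

Suppose that $E\in\Coh^\beta$ has positive rank and is strictly semistable at $p$. All its stable factors have $d-\beta r>0$. Comparing the ratios $r/(d-\beta r)$, we find a factor $E'$ of positive rank with $p(E')\in(p,p(E)]$. We can take $p(E')\neq p(E)$ unless all factors have classes proportional to $v(E)$. The line bundles $\OO(jH)$ are stable for $\gamma\gg0$, so Lemma \ref{lem:line} shows that they are stable throughout the convex region $\{\Delta<0,\ \beta<jn\}$.

\begin{Lem}\label{lem:gap}
Let $n\le4$, and put
\[
\mathcal R=\{(\mu,\gamma):0\le\mu<n,\ -1+\mu/2<\gamma<0\}\cup\{(0,0)\}.
\]
Let $p=(\beta,\gamma)\in\Omega$ with $\beta\in(-n,0)$ rational. If $E\in\Coh^\beta$ is stable at $p$, has positive rank and satisfies $p(E)\in\mathcal R$, then $E\cong\OO$.
\end{Lem}

\begin{proof}
The assumption gives $\chi(\OO_X,E)=r+d/2+c>0$. Also $H^i(X,E)=0$ for $i\ge2$, because all slopes of $\HH^0(E)$ exceed $-n$. Hence $H^i(X,E)\ne0$ for some $i\le0$. The powers of the ideal of $S$ have successive quotients $\OO(jH)$. It follows that
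\begin{equation}\label{eq:section}
\Hom^i(\OO(jH),E)\ne0\quad\text{for some $i\le0$ and $j\ge0$.}
\end{equation}

Fix $\beta$, and choose a counterexample $(E,\gamma)$ with $d(E)-\beta r(E)$ minimal. Now increase $\gamma$.

Suppose that $E$ stays stable for all larger $\gamma$. Then it is a slope-semistable sheaf. By Theorem \ref{thm:DP} its slope is zero, so \eqref{eq:section} gives a non-zero map $\OO\to E$. This map is injective in $\Coh^\beta$, and $\gamma_E\le0$. Stability forces $E\cong\OO$.

Otherwise let $p'$ be the first point at which $E$ is strictly semistable. Choose a factor $E'$ of positive rank with $p(E')\in(p',p(E)]$. The segment $[p',p(E)]$ lies strictly above the polygon of Theorem \ref{thm:DP}. By Lemma \ref{lem:line}, the segment $[p',p(E')]$ meets the spike of $\OO$. Thus $p(E')\in\mathcal R$, and $E'\cong\OO$ by minimality. In particular, the line through $p'$ and $p(E)$ contains the origin.

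Suppose that $p(E)=(0,0)$. Every factor of positive rank has $d\ge0$, by Lemma \ref{lem:line}. Every other factor has $d>\beta r\ge0$. Since $d(E)=0$, all factors lie over the origin, and they equal $\OO$ by minimality. As $\Ext^1(\OO,\OO)=0$, the object $E$ is decomposable. This is a contradiction.

So $\mu_E>0$ and $\gamma_E<0$, and the line has negative slope. Just below $p'$, both $\OO$ and $E$ are stable and $\OO$ has the larger phase. Hence $\Hom^{\le0}(\OO,E)=0$. By the proof of Lemma \ref{lem:line}, the object $E$ stays semistable as we move from $p'$ along the line towards the origin. Near the origin this segment lies in $\{\Delta<0\}$. There each $\OO(jH)$ with $j\ge1$ is stable, with larger phase than $E$. This contradicts \eqref{eq:section}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
\emph{Step 1: the limits exist.} Let $n\ge5$. Choose a triple $(A,B,C)$ and consider the ray $\beta=\mu_C$ bounding \eqref{eq:sector}. There the kernel is $p_C(t)$, where $t=-r(C_1)Z(C)$ is a barycentric coordinate on $\nabla$. So every $t\in(0,1)$ occurs. The action of $\widetilde{\mathrm{GL}}{}^+_2(\R)$ then gives every $a\in\HP$.

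Let $n\le4$. We may assume $C=\OO$. Take a small open disc $V$ around $(0,-t)$, and $p\in V$ with $\beta<0$ rational. No object $E$ that is stable at $p$ has $p(E)\in V$. This follows from Lemma \ref{lem:line} if $\mu_E<0$, and from Lemma \ref{lem:gap} if $\mu_E\ge0$. So the support property holds with a uniform constant as $p\to(0,-t)$. Bridgeland's deformation theorem \cite[Theorem B.3]{BM} extends the family across this point.

\emph{Step 2: crossing the wall.} Let $\sigma_0=(Z_0,\PP_0)$ be such a limit. On $\PP_0(1)$, nearby values of $\Im Z$ are positive multiples of $r$ on the side of $U$, and negative multiples on the other side. Simple objects of $\PP_0(1)$ stay stable nearby. Those of negative rank therefore lie in $\Coh^\beta[1]$ for $\beta$ slightly less than $\mu_C$, and have no non-zero maps to sheaves. Those of rank zero are skyscraper sheaves.

Call $M\in\PP_0(1)$ \emph{positive} if all its non-zero subobjects have positive rank. Such an $M$ lies in $\PP((0,1))$ at nearby points of $U$. It thus lies in $\Coh^\beta$ for all $\beta$ slightly less than $\mu_C$, and $\Hom(k(y),M)=0$ for all $y$. As $d(M)=\mu_Cr(M)$, it is a pure slope-semistable sheaf of slope $\mu_C$.

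We claim that the positive simple objects are the $C_i$. Since $\sigma_0\notin U$, some $k(x)$ is not simple, and so a positive simple object $M$ exists. From $Z_0(M)<0$ we see that $p(M)$ lies on the spike, above $p_C(t)$. For $n\le4$ the claim now follows from Lemma \ref{lem:gap}. For $n\ge5$ the $C_i$ are simple by Step 1. Equation \eqref{eq:RR} gives $\chi(\pi^*C,M)>0$, while $\Ext^2(\pi^*C,M)$ and $\Hom(C(jH),M)$ for $j\geq1$ vanish by slopes. Hence $\Hom(C,M)\ne0$, and $M$ is one of the $C_i$. As $\Hom(C,k(x))\neq0$, no skyscraper sheaf is simple.

Next, every positive $M$ is a direct sum of copies of the $C_i$. Indeed, the evaluation map $\bigoplus\Hom(C_i,M)\otimes C_i\to M$ is injective in $\PP_0(1)$. It is also injective as a map of sheaves, since its source is polystable and $M$ is semistable of the same slope. Its cokernel is thus a sheaf in $\PP_0(1)$. It receives no map from $C$, because $\Ext^1(C,C)=0$. So it has no simple subobject, and is zero.

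By \eqref{eq:local}, the proper subobjects of $k(x)$ are positive. Put $\rho=r(C_1)$. It follows that the cokernel $N_x$ of the evaluation map $C^{\oplus\rho}\to k(x)$ in $\PP_0(1)$ is simple; it is non-zero because $t<1$. By \eqref{eq:hom} we obtain an exact sequence
\[
0\to N_x\to T_Ck(x)\to C^{\oplus\rho}\to0
\]
in $\PP_0(1)$. Since $\Hom(C,T_Ck(x))=\Hom(C[2],k(x))=0$, every non-zero subobject of $T_Ck(x)$ contains $N_x$. Hence every proper non-zero subobject has negative rank. So all $T_Ck(x)$ are stable on the other side of the wall, which therefore lies in $T_CU$.

Finally, \eqref{eq:twist} gives $Z_0\circ T_C=Z_0+t(d-\mu_Cr)$, and $T_C$ fixes $v(C)$. This proves (a).

\emph{Step 3: non-real boundary points.} Write the central charge of $\sigma_0\in\partial U$ as $-c+ad+br$. Suppose $\Im a>0$, and let $(\beta_0,\gamma_0)$ be its kernel. By \eqref{eq:local}, near $\sigma_0$ the chamber is one of the sets $\{\beta<\beta_0\}$ and $\{\beta>\beta_0\}$. Since $\Stab(\DD_0)$ is Hausdorff, the kernel of a boundary point does not lie in $\Omega$. So $\partial\Omega$ contains an open vertical segment around $(\beta_0,\gamma_0)$. As $\delta$ is continuous, this point is interior to a spike. Hence $\sigma_0$ is one of the limits in (a).

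Suppose $\Im a=0$. On $U$ we have $\beta\Re a+\Re b=\gamma>\beta^2/2n-1$. So $\beta$ stays bounded as we approach $\sigma_0$, and $\Im b=-\beta\Im a$ tends to zero. Thus $\sigma_0$ is real. This proves (b).

\emph{Step 4: real points.} Let $\sigma_0\in\overline U$ be real. By \eqref{eq:local} and Step 3, near $\sigma_0$ the chamber is a sector $\mu_A<\beta<\mu_C$ bounded by two walls. Keep $\Re Z=-c+a_0d+b_0r$ fixed. The kernel then runs through a segment of the line $\gamma=a_0\mu+b_0$. Its interior lies in $\Omega$, and its endpoints are interior to the spikes of $A$ and $C$. We call this segment the \emph{chord} of $\sigma_0$, and we call it \emph{short} if $\mu_C-\mu_A<n$.

Suppose that the chord is short. Then $n\ge5$. If $A$ and $C$ are not joined by an edge of the triangulation, then some edge separates them. This edge is a pair $(B',B)$ with
\[
\mu_C-n<\mu_{B'}<\mu_A<\mu_B<\mu_C .
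\]
The affine function $\chi_S(-,B')/r$ on the plane increases with $\gamma$ and vanishes at $p(B)$. By Lemma \ref{lem:bound} it is non-positive at $p(A)$ and $p(C)$, and so it is negative on the chord. The chord then passes below $p(B)$, which is impossible.

So $A$ and $C$ are the outer terms of a triple $(A,B,C)$ in the triangulation. The chord passes below $p(A)$ and $p(C)$, and above $p(B)$. This says that $\Re Z$ is negative on $A[2]$, $B[1]$ and $C$. The point of $\nabla(A,B,C)$ with this central charge is a limit of the same points of $U$ as $\sigma_0$. Hence it equals $\sigma_0$.

In general, go around $\sigma_0$. Put $D_1=C$. Then $T_{D_1}^{-1}\sigma_0$ is a real point of $\overline U$. Its chord starts on the spike of $D_1$ and ends on the spike of some block $D_2$. Continue in this way. If one of the chords is short, we are done.

Assume that none is. By (a), the slopes $a_j$ of successive chords satisfy $0<a_j-a_{j-1}<1$. Hence the numbers
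\[
a_j-\mu_{D_{j+1}}/n
\]
decrease strictly. But only finitely many sectors surround $\sigma_0$. For some $m>0$ the element $T_{D_1}\cdots T_{D_m}$ therefore preserves $U$ and carries the $m$-th chord to the initial one. By Lemma \ref{lem:stabilizer} it preserves the displayed number. This contradiction proves (c).
\end{proof}

\section{Contractibility}\label{sec:contr}

By \eqref{eq:twist}, the twist $T_C$ acts on the projective line of slopes by
\begin{equation}\label{eq:mobius}
\frac1{\mu-\mu_C}\longmapsto\frac1{\mu-\mu_C}-\frac1{u_C},
\end{equation}
and $L$ acts by $\mu\mapsto\mu+n$.

\begin{Prop}\label{prop:pingpong}
For $n\ge5$, the image of $\Gamma$ in $\mathrm{PSL}_2(\R)$ is free with basis $T_{A_0},T_{B_0},L$. An element preserving $U$ maps to a power of $L$.
\end{Prop}

\begin{proof}
Write $(A,B,C)$ for the initial triple. Mutation replaces a twist by its conjugate under another twist, so $\Gamma$ is generated by $T_A,T_B,T_C$ and $L$. By Proposition \ref{prop:three}, $T_AT_BT_C=L^{-1}$ on slopes. It suffices to show that the three twists generate a free group of rank three.

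Put $y=T_A^{-1}(\infty)=\mu_A+u_A$ and $z=T_C(\infty)=\mu_C-u_C$. The relation gives $T_B(z)=y$, and \eqref{eq:pair} gives
\[
\mu_A<y<\mu_B<z<\mu_C .
\]
Assign to $T_A,T_B,T_C$ the disjoint intervals $(-\infty,y)$, $(y,z)$, $(z,\infty)$. Each twist is parabolic, has its fixed point inside its interval, and maps one endpoint to the other. Its non-zero powers therefore map the other two intervals into its own. The ping-pong lemma applies.

An element preserving $U$ acts by a translation, so it commutes with the basis element $L$. It is thus a power of $L$.
\end{proof}

\begin{Prop}\label{prop:free}
Let $2\le n\le4$, and put $T=T_\OO$. Let $g$ be an element of the free group on the letters $T$ and $L$. If $gU=U$, then $g$ is a power of $L$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:stabilizer}, $g$ permutes the walls $W_{\OO(jH)}$ by a translation of $j$. After multiplying by a power of $L$, we may assume that it preserves each of them. On $W_{\OO(jH)}$, the bundle $\OO(jH)$ is the only simple object of positive rank in $\PP_0(1)$. Hence
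\begin{equation}\label{eq:fix}
g(\OO(jH))\cong\OO(jH)[m_j]\qquad\text{for all }j\in\Z
\end{equation}
and suitable integers $m_j$. We show that this forces $g=1$.

\emph{Degree four.} By \eqref{eq:mobius}, the ping-pong lemma applies to $T$ and $L$ with the sets $\{|\mu|<2\}$ and $\{|\mu|>2\}$. So the free group acts faithfully on slopes. By \eqref{eq:fix}, $g$ fixes infinitely many slopes, and thus $g=1$.

\emph{Degree two.} Let $\varphi\colon S\to\P^2$ be the anticanonical double cover, and $\iota$ its involution. It acts on $X$. Linearize $\OO(H)$ as $\varphi^*\OO_{\P^2}(1)$. Then $T$ and $L$ lift to the $\iota$-equivariant category.

The involution acts on $\varphi_*\OO=\OO_{\P^2}\oplus\OO_{\P^2}(-2)$ with signs $+$ and $-$. Its alternating trace on $H^*(S,\OO(jH))$ is therefore $2j+1$. As $\iota$ acts trivially on $H^2(S,\omega_S)$, the natural linearization of $\omega_S$ differs by a sign from that of $\OO(-H)$. For an equivariant object $E$ put
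\[
\lambda_j(E)=\sum_i(-1)^i\tr\bigl(\iota\mid\Hom^i(\OO(jH),E)\bigr).
\]
The Koszul resolution of the zero-section gives
\[
\lambda_j(\OO(lH))=\bigl(2(l-j)+1\bigr)+\bigl(2(l-j)-1\bigr)=4l-4j .
\]

Say that $E$ has \emph{type} $(r',d')$ if $\lambda_j(E)=d'-4jr'$ for all $j$. Thus $\OO(lH)$ has type $(1,4l)$. We have $\lambda_j(TE)=\lambda_j(E)+4j\lambda_0(E)$ and $\lambda_j(LE)=\lambda_{j-1}(E)$. So $T$ and $L$ act on types by
\[
(r',d')\mapsto(r'-d',d'),\qquad(r',d')\mapsto(r',d'+4r').
\]
These are the matrices of degree four. The isomorphisms \eqref{eq:fix} are equivariant up to sign. Hence $g$ fixes all the slopes $4l$ in this representation, and $g=1$.

\emph{Degree three.} Write $S=\{P=0\}\subset\P^3$, and put
\[
Y_0=\{P=0,\ x_4^2=0\}\subset\P^4 .
\]
This is the spectrum over $S$ of the square-zero extension $\OO\oplus\omega_S$. Linear Koszul duality \cite{MR} is an equivalence between the $\mathbb G_m$-equivariant bounded derived categories of $X$ and $Y_0$. It commutes with tensoring by line bundles from $S$, and we normalize it to send $\OO$ to $\OO_{Y_0}$. It turns the shift of weight into a shift of weight and cohomological degree.

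On either side, the equivariant twist is the cone of the evaluation map summed over all weights and degrees. So the equivalence matches $T$ with the spherical twist at $\OO_{Y_0}$, and $L$ with $\otimes\OO_{Y_0}(1)$. The linearization of a simple sheaf is unique up to weight. Thus \eqref{eq:fix} implies that the word $g$, evaluated on $Y_0$, sends each $\OO_{Y_0}(j)$ to a shift of itself.

Let $q\colon\mathcal Y\to\mathcal B$ be the family of all complete intersections of a quadric and a cubic in $\P^4$. Its base is irreducible, and it is defined over $\Q$. On perfect complexes, the operations
\[
E\mapsto\operatorname{cone}(q^*\mathbf Rq_*E\to E),\qquad
E\mapsto\operatorname{cone}\bigl(E\to q^*(\mathbf Rq_*E^\vee)^\vee\bigr)[-1]
\]
commute with base change. On each fibre they give the twist at the structure sheaf and its inverse. The condition that $g(\OO_Y(j))$ be a shift of $\OO_Y(j)$ is open on $\mathcal B$, since $H^1(\OO_Y)=0$ for all fibres $Y$. It therefore holds for all $j$ on a very general complex fibre. This is a K3 surface $Y$ of degree six and Picard rank one.

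On $Y$ the shifts are all equal, because $\Hom^*(\OO_Y(j),\OO_Y(j+1))$ is non-zero and lies in degree zero. An autoequivalence that preserves each $\OO_Y(j)$ is induced by an automorphism of the polarized surface, by the reconstruction argument of \cite{BO}. Such an automorphism has finite order. So a positive power of $g$ acts on $\Db(Y)$ as a shift.

It remains to show that $T$ and $L$ generate a free group of rank two in $\Aut\Db(Y)$ modulo shifts. Let $h=c_1(\OO_Y(1))$. Let $\HP^0$ be the set of $\tau\in\HP$ such that $e^{\tau h}$ is not orthogonal to a Mukai vector of square $-2$. By \cite[Theorem 1.1]{BrK3} and \cite[Theorem 1.3]{BB}, the quotient $\Stab^\dag(Y)/\widetilde{\mathrm{GL}}{}^+_2(\R)$ is the universal cover of $\HP^0$. Shifts act trivially on it. The functors $L$ and $T$ act by lifts of $\tau\mapsto\tau+1$ and $\tau\mapsto-1/(3\tau)$.

These two maps generate the triangle group $\Gamma_0^+(3)$, of type $(2,6,\infty)$. Its elliptic points are represented by $i/\sqrt3$ and $\frac12+\frac i{2\sqrt3}$. They are orthogonal to the vectors $(1,0,1)$ and $(2,h,2)$, which have square $-2$. So $\Gamma_0^+(3)$ acts freely on $\HP^0$. The group of all lifts is then the fundamental group of a non-compact surface, and is free. The elements $T$ and $L$ of this group do not commute, so they generate a free subgroup of rank two.
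\end{proof}

\begin{proof}[Proof of Theorem \ref{thmi:contr}]
The Stein property is Proposition \ref{prop:stein}. For the homotopy type we may pass to $\Sigma=\Stab^\dag(\DD_0)/\C$.

By Theorem \ref{thm:boundary}, the real points form a closed submanifold of $\Sigma$ of codimension two, whose components are open triangles. In its complement, the walls form a closed hypersurface with contractible components. The complement of the walls is the disjoint union of the chambers, which are contractible.

Hence $\Sigma$ is homotopy equivalent to the dual two-dimensional complex $\XX$. It has one vertex for each chamber, one edge for each wall, and one $2$-cell attached along a small loop around each triangle. The edges at the vertex $gU$ lead to the vertices $gT_C^{\pm1}U$. A path without backtracking that starts at $U$ corresponds to a reduced word in the letters $T_C$.

If $n\le4$, there are no $2$-cells, so $\XX$ is a graph. A non-empty reduced word in the letters $T_{\OO(jH)}=L^jTL^{-j}$ is not a power of $L$ in $F_2$. For $n\ge2$, Proposition \ref{prop:free} shows that $\XX$ is a tree.

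Let $n\ge5$. Label the edge $gW_C$ by the vertex $\mu_C\in\R/n\Z$ of the triangulation. This is well defined by the last assertion of Proposition \ref{prop:pingpong}. By Proposition \ref{prop:three}, each $2$-cell has three edges, whose labels span a triangle of the triangulation. We label the $2$-cell by that triangle.

The $2$-cells containing $W_C$ are those of the sets $\nabla(A,B,C)$, where $(A,C)$ runs through the edges of the triangulation that end at $C$. Thus an edge of $\XX$ lies in exactly one $2$-cell for each triangle that has its label as a vertex.

Let $\XX_j$ contain all vertices of $\XX$, together with the cells whose labels appear in the first $j$ stages of the construction of the triangulation. Thus $\XX_1$ corresponds to the initial triangle. Let $\XX_0$ be the subgraph with all vertices and with the edges labelled $A_0$ or $B_0$. Each triangle added at stage $j\ge1$ has exactly one new vertex, if we count $C_0$ as new for the initial triangle. So every new $2$-cell of $\XX_j$ has exactly one new edge, and every new edge lies in exactly one $2$-cell of $\XX_j$. Hence $\XX_j$ collapses onto $\XX_{j-1}$, and $\XX$ is homotopy equivalent to $\XX_0$.

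A cycle in $\XX_0$ would give a non-empty reduced word in the conjugates of $T_{A_0}$ and $T_{B_0}$ by powers of $L$, preserving $U$. Proposition \ref{prop:pingpong} excludes this. So $\XX_0$ is a tree.
\end{proof}

\section{Group of autoequivalences}\label{sec:aut}

An autoequivalence that permutes the skyscraper sheaves up to a common shift is a composition of a shift, the tensor product with a line bundle, and an automorphism of $\hat X$. This is shown in the proof of \cite[Proposition 8.4]{BM}, which applies to our surfaces without change. Line bundles on $\hat X$ come from $S$, since $H^1(S,\OO(jH))=0$ for $j>0$.

\begin{proof}[Proof of Theorem \ref{thmi:aut}]
Let $\Phi\in\Aut^\dag(\DD_0)$. It preserves the radical $\Z v_0$ of the Euler form on $\Lambda$. The chambers are the components of the locus in $\Stab^\dag(\DD_0)$ where no object of class $v_0$ is strictly semistable. So $\Phi$ permutes them. After composing with an element of $\Gamma$, it preserves $U$, and hence has the form above.

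Automorphisms of $\hat X$ preserve $v$. A line bundle preserves $\ker v$ only if its class is proportional to $H$, and $H$ is primitive for $n\le6$. Therefore shifts, $\Gamma$ and $\Aut(\hat X)$ generate $\Aut^\dag(\DD_0)$. These subgroups commute, because an automorphism preserves $\OO(H)$ and each block; a block is determined by its slope.

Next we show that an element $g\in\Gamma$ preserving $U$ is a power of $L$. For $n\le4$ this is Proposition \ref{prop:free}, which also gives $\Gamma\cong F_2$.

For $n=5,6$, consider $T_{A_0}T_{B_0}T_{C_0}L$. By Proposition \ref{prop:three} it preserves $U$ and $A_0$, so it is an automorphism of $\hat X$. Like every element of $\Gamma$, it is linear over $H^0(X,\OO_X)$. The map from $X$ to the spectrum of this ring is birational, so the automorphism is trivial. Thus $\Gamma$ is generated by $T_{A_0}$, $T_{B_0}$ and $L$. By Proposition \ref{prop:pingpong} it is isomorphic to $F_3$ and acts faithfully on slopes. The claim follows.

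Finally, the powers of $L$, the shifts and $\Aut(\hat X)$ generate their direct product. This is seen from their actions on $\OO$ and on the functions on $\hat X$.
\end{proof}

\section{Surfaces over non-closed fields}\label{sec:field}

The following is a standard descent argument; compare \cite{So}.

\begin{proof}[Proof of Theorem \ref{thmi:field}]
The blow-up of $\P^2$ at one or two points has a distinguished $(-1)$-curve, whose class is not proportional to $H$. So $S$ is not one of these surfaces. Since $S_0$ has Picard rank one, $v$ identifies its rational numerical Grothendieck group with $\Lambda_\Q$.

The Galois group acts on $\Stab(\DD_0)$, preserving central charges. Its fixed locus is closed. It is also open, by the uniqueness in the deformation theorem. It contains $U$ by Theorem \ref{thm:geom}, and hence contains $\Stab^\dag(\DD_0)$.

Let $\sigma=(Z,\PP)\in\Stab^\dag(\DD_0)$. Let $\PP_k(\phi)$ consist of the objects over $k$ whose base change lies in $\PP(\phi)$. Any $F\in\PP(\phi)$ is defined over a finite Galois extension $k'$. Its push-forward to $k$ lies in $\PP_k(\phi)$, because the base change of this push-forward is the sum of the conjugates of $F$.

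Given an object $E$ over $k$, choose $k'$ over which the Harder--Narasimhan filtration of $E_{\bar k}$ is defined. Pushing it forward gives a Harder--Narasimhan filtration of $E^{\oplus[k':k]}$. Idempotents respect such filtrations and split, so $E$ has one too. Thus $(Z,\PP_k)$ is a stability condition, with the same support constant as $\sigma$.

It determines $\sigma$, since $\PP(\phi)$ consists of the summands of base changes of objects of $\PP_k(\phi)$. The resulting map is continuous, injective and compatible with central charges, so it is an open embedding. The support constants agree, so the deformation theorem shows that its image is closed.
\end{proof}

\appendix
\section{Stability spaces are Stein}

\begin{Prop}\label{prop:stein}
Let $\DD$ be a triangulated category, and let $v\colon K(\DD)\to\Lambda$ be a map to a lattice of finite rank. Every connected component of the space of stability conditions with the support property with respect to $v$ is a Stein manifold.
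\end{Prop}

\begin{proof}
The component is an unramified domain over $\Hom(\Lambda,\C)$. Fix a norm on $\Lambda_\R$, and let $m_\sigma$ denote mass. For $\epsilon\ge0$ put
\[
\psi_\epsilon(\sigma)=\log\sup_{E\ne0}\frac{\|v(E)\|}{m_\sigma(E)^{1+\epsilon}} .
\]
Mass is additive over stable factors, so the supremum may be taken over stable objects only. It is finite by the support property, which also gives a locally uniform lower bound $m_0>0$ for masses. The functions $\log m_\sigma(E)$ are equicontinuous in $\sigma$ by \cite[Proposition 8.1]{Br}. Hence $\psi_\epsilon$ is continuous.

Let $\epsilon>0$. On stable objects the ratio tends to zero as $\|v(E)\|\to\infty$. So at any $\sigma$ the supremum is attained by a stable object $E$, which stays stable nearby. Near $\sigma$, the function $\psi_\epsilon$ is then bounded below by the pluriharmonic function $\log\|v(E)\|-(1+\epsilon)\log|Z(E)|$, with equality at $\sigma$. Thus $\psi_\epsilon$ is plurisubharmonic. Locally, $\psi_\epsilon+\epsilon\log m_0$ increases to the continuous function $\psi_0$ as $\epsilon\to0$. So $\psi_0$ is plurisubharmonic too.

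By the deformation theorem, the boundary distance at $\sigma$ is at least a fixed multiple of $e^{-\psi_0(\sigma)}$. By the maximum principle, holomorphic discs whose boundaries lie in a given compact set therefore stay at a uniformly positive distance from the boundary. The continuity principle shows that the domain is pseudoconvex. It is Stein by Oka's theorem; see \cite{DG}.
\end{proof}

\end{document}
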